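\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{key}{Key Idea}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{dis*}{Discussion}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\htau}{\hat\tau}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{center}
{\bf CENTRE-VALUED INDEX FOR TOEPLITZ OPERATORS\\ WITH CRITICAL SOBOLEV AND VMO SYMBOLS}
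\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Phillips and Raeburn proved that, for a flow with an invariant centre-valued trace, the Toeplitz operator $T_a$ of an invertible norm-differentiable symbol has index equal to minus the winding operator of $a$. For scalar traces and actions of $\R^n$, Schulz-Baldes and Stoiber relaxed differentiability to a Sobolev condition with exponent $p>n$. We prove the centre-valued theorem at the critical exponent $p=n$, and also in a form which requires no derivative of the symbol. The setting is any action of $\R^n$, $n$ odd, on a von Neumann algebra with an invariant semifinite centre-valued trace. If $n\geq3$ and the first derivatives of $a$ lie in $L^n$, then $T_a$ is Fredholm exactly when $a$ is invertible, and the index formula holds. If $n=1$ and both $a-1$ and its derivative lie in $L^1$, the formula holds whenever $T_a$ is Fredholm, which is automatic for invertible $a$ with derivative in $L\log L$. For an invertible symbol in $1+L^n$ which merely commutes with the Hardy projection modulo the relatively compact operators, the index is minus a limit of regularized winding operators. Examples show that the exponent $n$ cannot be lowered, that $L\log L$ is the optimal Orlicz condition, and that for $n=1$ an invertible symbol with integrable derivative can have nonzero winding number although $T_a$ and $T_a^*$ are both injective.

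\section{WINDING OPERATORS for ROUGH SYMBOLS}

\noindent{\bf Objects of Study:} Let $n=2m-1$ be odd. Our data are a von Neumann algebra $\fA$, a unital von Neumann subalgebra $\fZ$ of its centre, a faithful normal semifinite $\fZ$-trace $\tau$ in the sense of \cite[III.4]{Dix}, and an ultraweakly continuous action $\alpha$ of $\R^n$ which preserves $\tau$ and fixes $\fZ$ pointwise.

If $\omega$ is a normal state of $\fZ$ with support $z_\omega$, then $\tau_\omega=\omega\circ\tau$ is an invariant faithful normal semifinite scalar trace on $z_\omega\fA$. For $1\leq p<\infty$, let $L^p$ be the space of operators $x$ affiliated with $\fA$ for which $\sup_\omega\tau_\omega(|x|^p)<\infty$. Algebraic operations in these spaces are performed on each $z_\omega\fA$. We refer to \cite{FK} for $L^p$-spaces and the singular values $\mu_t(x)$ of a scalar trace. We often use the fact that if a bounded net $b_i$ converges $*$-strongly to $b$, then $b_ix\to bx$ and $xb_i\to xb$ in $L^p(\tau_\omega)$ for each $x\in L^p(\tau_\omega)$.

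\begin{defn}
The Sobolev class $W^p$ consists of those $a\in\fA$ for which there are $\delta_1(a),\dots,\delta_n(a)\in L^p$ such that, for every $\omega$,
$$t^{-1}(\alpha_{te_j}(a)-a)\longrightarrow\delta_j(a)\quad\text{in }L^p(\tau_\omega)\text{ as }t\to0.$$
\end{defn}

No integrability is required of $a$ itself. By the fact just quoted, $W^p$ is a $*$-algebra, it is closed under inverses, and the Leibniz rule holds. Put
$$da_1\cdots da_n=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,\delta_{\sigma(1)}(a_1)\cdots\delta_{\sigma(n)}(a_n),\qquad c_n=\frac{(m-1)!}{n!\,(2\pi i)^m}.$$

\begin{defn}
For $a,b\in W^n$ let
$$w(b,a)=(-1)^{m-1}c_n\,\tau\big(b\,da\,(db\,da)^{m-1}\big)\in\fZ.$$
The {\bf winding operator} of an invertible $a\in W^n$ is
$$\wind(a)=w(a^{-1},a)=c_n\,\tau\big((a^{-1}da)^n\big).$$
\end{defn}

These expressions make sense by H\"older's inequality. For $n=1$ we recover the winding operator $\frac1{2\pi i}\tau(\delta(a)a^{-1})$ of \cite{PhR2}.

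Symbols without derivatives must be regularized. Fix an even Schwartz function $\varphi\geq0$ on $\R^n$ with integral $1$ and compactly supported Fourier transform, and put
$$a_\ep=\int\varphi(t)\,\alpha_{\ep t}(a)\,dt\qquad(\ep>0).$$
Fix also a real $h\in C_c^\infty(\R)$ with $h(x)=x^{-1/2}$ near $x=1$. For a unitary $u$ with $u-1\in L^n$, let
\begin{equation}\label{v}
v_\ep=u_\ep\,h(u_\ep^*u_\ep).
\end{equation}
Recall that for $k(x)=\int\hat k(s)e^{isx}ds$ in $C_c^\infty(\R)$, bounded $A$, and bounded self-adjoint $X,Y$,
\begin{equation}\label{duh}
Ak(X)-k(Y)A=\int is\,\hat k(s)\int_0^1e^{is\theta Y}(AX-YA)e^{is(1-\theta)X}\,d\theta\,ds .
\end{equation}
In the same way, if $x=x^*$ is norm-smooth for $\alpha$, then so is $k(x)$, and its derivatives are bounded in terms of $k$ and the derivatives of $x$. Writing $h(x)-1=(x-1)k(x)$ on $[0,1]$, we see that $v_\ep-1$ is smooth both in norm and in $L^n$. Thus the {\bf regularized winding operator} $w(v_\ep^*,v_\ep)$ is defined.

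The operator $1-u_\ep^*u_\ep=\int\varphi(t)|\alpha_{\ep t}(u)-u_\ep|^2dt$ is the mean square oscillation of $u$ at scale $\ep$. We ask that it be small outside a projection of trace $o(\ep^n)$.

\begin{defn}
For $0<\eta<1$ let
$$\rho_\eta(\ep)=\ep^{-n}\tau\big(1_{(\eta,1]}(1-u_\ep^*u_\ep)+1_{(\eta,1]}(1-u_\ep u_\ep^*)\big).$$
The unitary $u$ is in {\bf VMO} if $\omega(\rho_\eta(\ep))\to0$ as $\ep\to0$, for all $\eta$ and $\omega$.
\end{defn}

\begin{rem*}
Every $C^*$-algebraic $4$-tuple $(A,Z,\tau,\alpha)$ of \cite{PhR2} gives data of the above kind with $\tau(1)=1$. If $Z$ has a faithful state, this is \cite[Proposition 2.1]{PhR2}. In general, cut the normal tracial expectation $\tau^{**}:A^{**}\to Z^{**}$ down by its central support. The resulting algebra is generated by $A$ in the sum of the GNS representations of the traces $\omega\circ\tau$, with $\omega$ ranging over the states of $Z$. In each summand $\alpha$ is implemented by a continuous unitary group.
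\end{rem*}

\section{The DUAL TRACE and TOEPLITZ OPERATORS}

Let $N=2^{m-1}$ and choose anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_n\in M_N$ with $\gamma_1\cdots\gamma_n=i^{m-1}$. A product of an odd number less than $n$ of distinct $\gamma_j$ has trace zero, so
\begin{equation}\label{cliff}
\tr\big((\gamma\cdot x_1)\cdots(\gamma\cdot x_n)\big)=(2i)^{m-1}\det(x_1,\dots,x_n)\qquad(x_j\in\R^n).
\end{equation}
If $\fA$ acts on $\mathcal H$, then $\cM=M_N\otimes(\fA\rtimes_\alpha\R^n)$ acts on $L^2(\R^n,\C^N\otimes\mathcal H)$. It is generated by $M_N$ and the operators
$$(af)(s)=\alpha_{-s}(a)f(s),\qquad(\lambda_tf)(s)=f(s-t).$$
Write $\lambda_t=e^{2\pi it\cdot D}$, so that $[D_j,a]=\delta_j(a)/2\pi i$ for smooth $a$. Put
$$F=\gamma\cdot D/|D|,\qquad P=\tfrac12(1+F),\qquad P^\perp=1-P,\qquad T_a=PaP .$$
For $n=1$, $F={\rm p.v.}\int\lambda_t\,dt/\pi it$, and $T_a$ is the Toeplitz operator of \cite{PhR2}.

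Let $\theta_s$ be the dual action, which fixes $\fA$ and sends $D$ to $D+s$. Composing $\tr\otimes\tau$ with the operator-valued weight $\int\theta_s\,ds$ gives the dual $\fZ$-trace $\htau$ on $\cM$. By \cite{Ha}, $\omega\circ\htau$ is the usual dual trace of $\tau_\omega$, tensored with $\tr$.

Call a projection $E$ {\em $\htau$-finite} if $\htau(E)\in\fZ$, and let $\cK$ be the norm-closed ideal generated by such projections. We use Breuer's theory in the form given in the Appendix of \cite{PhR2}. An operator $T\in P\cM P$ is Fredholm if it is invertible modulo $\cK$. Equivalently, for some $c>0$ the spectral projections of $T^*T$ and $TT^*$ for $[0,c)$, taken in $P\cM P$, are $\htau$-finite. Then
$$\Index(T)=\htau(\ker T)-\htau(\ker T^*)\in\fZ .$$
The index is additive on products and invariant under perturbations from $\cK$.

\begin{key}
Normal states separate the points of $\fZ$, and $\htau(x)$ belongs to $\fZ$, for $x\geq0$, as soon as the numbers $\omega(\htau(x))$ are bounded. It therefore suffices to prove our identities for the scalar traces $\tau_\omega$, provided that the estimates which place an operator in $\cK$ have constants independent of the trace. Accordingly, all proofs are written for a scalar trace.
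\end{key}

For a scalar trace, $\|\int x(t)\lambda_t\,dt\|_2^2=\int\|x(t)\|_2^2\,dt$. This identifies $L^2(\cM)$ with $L^2(\R^n,M_N\otimes L^2(\fA))$. For $a\in\fA\cap L^2$, define a finite positive measure $\nu_a$ by $\tau(a^*\alpha_t(a))=\int e^{2\pi ik\cdot t}d\nu_a(k)$. For finitely many bounded Borel functions $f_i,g_i$ we then have
\begin{equation}\label{planch}
\Big\|\sum_if_i(D)\,a\,g_i(D)\Big\|_2^2=N\iint\Big|\sum_if_i(\xi+k)g_i(\xi)\Big|^2d\xi\,d\nu_a(k).
\end{equation}
This is immediate when the $f_i$ are characters and the $g_i$ have compact support. The general case follows from the spectral theorem and monotone convergence. Factorizing $b\in\fA\cap L^1$ through $L^2$ gives
\begin{equation}\label{L1}
\|f(D)\,b\,g(D)\|_1\leq N\|f\|_2\|g\|_2\|b\|_1 .
\end{equation}
For $f,g\in L^2(\R^n)$ we use this to define $f(D)bg(D)$ for all $b\in L^1$.

\begin{lemma}\label{inv}
If $T_a$ is Fredholm, then $a$ is invertible. If $a$ is invertible and $[F,a]\in\cK$, then $T_a$ is Fredholm.
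\end{lemma}

\begin{proof}[\bf Proof]
In the second case $T_{a^{-1}}$ is an inverse modulo $\cK$. In the first, $Pa^*aP\geq T_a^*T_a\geq c(P-E)$ with $c>0$ and $E$ a $\htau$-finite projection. Apply $\theta_{se_1}$ and let $s\to+\infty$. The projections $\theta_{se_1}(P)$ tend strongly to $\frac12(1+\gamma_1)$. By the Riemann--Lebesgue lemma, $\theta_{se_1}(E)\to0$ weakly in $L^2(\cM)$, hence ultraweakly. Thus $a^*a\geq c$, and similarly for $aa^*$.
\end{proof}

\section{The INDEX THEOREM}

The conditions $a-1\in L^1$, $a-1\in L^n$ and $u-1\in L^n$ below are vacuous when $\tau$ is finite.

\begin{thm}\label{main}
Let $(\fA,\fZ,\tau,\alpha)$ be as in Section 1.

\noindent{\rm(1)} Let $n\geq3$ and $a\in W^n$. Then $T_a$ is Fredholm if and only if $a$ is invertible, and in that case
$$\Index(T_a)=-\wind(a).$$

\noindent{\rm(2)} Let $n=1$, $a\in W^1$ and $a-1\in L^1$. If $T_a$ is Fredholm, then $a$ is invertible and
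$$\Index(T_a)=\frac{-1}{2\pi i}\,\tau(\delta(a)a^{-1}).$$
If $a$ is invertible and $|\delta(a)|\log(1+|\delta(a)|)\in L^1$, then $T_a$ is Fredholm.

\noindent{\rm(3)} Let $n$ be any odd integer and $u$ a unitary with $u-1\in L^n$. If $u$ is in VMO and $T_u$ is Fredholm, then, with $v_\ep$ as in \eqref{v},
$$\Index(T_u)=-\lim_{\ep\to0}w(v_\ep^*,v_\ep)\quad\text{ultraweakly in }\fZ .$$
If $a$ is invertible, $a-1\in L^n$ and $[F,a]\in\cK$, then $u=a|a|^{-1}$ satisfies these hypotheses and $\Index(T_a)=\Index(T_u)$.
\end{thm}

\begin{thm}\label{sharp}
Each of the following occurs with $\fZ=\C$ and a finite trace.

\noindent{\rm(1)} For each odd $n\geq3$ there is a unitary $u$, lying in $W^p$ for all $p<n$, such that $T_u$ is invertible, $(u^{-1}du)^n$ is bounded, and $\tau((u^{-1}du)^n)\neq0$.

\noindent{\rm(2)} Let $n=1$, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$ and $\liminf_{s\to\infty}\Phi(s)/(s\log s)=0$. There is a unitary $u\in W^1$ with $\tau(\Phi(|\delta(u)|))<\infty$ such that $T_u$ is not Fredholm.

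\noindent{\rm(3)} For $n=1$ there is an invertible $a\in W^1$ with $\ker T_a=\ker T_a^*=0$ and $\wind(a)\neq0$.
\end{thm}

\begin{dis*}
For flows with a scalar trace and differentiable symbols, the index formula is due to Curto, Muhly and Xia \cite{CMX}, Lesch \cite{Le}, and Phillips and Raeburn \cite{PhR1}. The centre-valued result \cite[Theorem 9.2]{PhR2} is the case of Theorem \ref{main}(2) in which $\tau(1)=1$ and $a$ is norm-differentiable. Andersson \cite{An} treats smooth symbols for actions of $\R^n$ with a scalar trace.

The closest earlier result is the Sobolev index theorem of Schulz-Baldes and Stoiber \cite{SS}. It concerns scalar traces, and rests on a Besov criterion for $[F,u]\in L^{n+1}(\cM)$, which they apply to Sobolev symbols of exponent $p>n$. Critical summability had been reached for the integer-valued pairings of particular covariant algebras \cite{BES,PLB}. Our proof of Theorem \ref{main}(1) takes the same route through Connes' character as \cite{PS,SS}, with an endpoint commutator estimate. That route is closed in parts (2) and (3), where $[F,a]$ need not lie in any $L^p(\cM)$, $p<\infty$, and need not even lie in $\cK$. The model for part (3) is the degree theory of Brezis and Nirenberg \cite{BN}, which includes the index formula for scalar VMO symbols on the circle.

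The symbol in Theorem \ref{sharp}(3) is not unitary. We do not know whether the formula for $\htau(\ker T_u)-\htau(\ker T_u^*)$ can fail for a {\em unitary} $u\in W^1$, with $u-1\in L^1$, when $T_u$ is not Fredholm.
\end{dis*}

\section{The CRITICAL EXPONENT in HIGHER DIMENSIONS}

In the next two propositions $n\geq3$. We write $\|\delta a\|_n=\sum_j\|\delta_j(a)\|_n$, and $C$ denotes constants depending only on $n$. The first estimate below is known for Euclidean space, quantum tori and operator-valued functions \cite{LMSZ,MSX,MXZ}. We prove it for a general action, using Cwikel's decomposition \cite{Cw} and a simple version of the operator integral method of \cite{LMSZ}.

\begin{prop}\label{comm}
For $a\in W^n$,
$$\mu_t([F,a])\leq Ct^{-1/n}\|\delta a\|_n\qquad\text{and}\qquad\|[F,a]\|_{n+1}^{n+1}\leq C\|a\|\,\|\delta a\|_n^n .$$
\end{prop}

\begin{proof}[\bf Proof]
Let $E=1_{[1/R,R]}(|D|)$ and $g=E|D|^{-1/2}$, and let $0\leq f\in\fA\cap L^{2n}$. Let $f_j$ and $g_j$ be the parts of $f$ and $g$ with spectrum in $(2^{j-1},2^j]$. Orthogonality gives $\|\sum_{j+k=i}f_jg_k\|\leq2^i$. Hence $\sum_{j+k\leq l}f_jg_k$ has norm at most $2^{l+1}$. By \eqref{planch},
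$$\Big\|\sum_{j+k>l}f_jg_k\Big\|_2^2\leq N\sum_j\tau(f_j^2)\int_{|\xi|<4^{j-l}}\frac{d\xi}{|\xi|}\leq C\,4^{-l(n-1)}\tau(f^{2n}).$$
So the spectral projection of $|fg|$ for $(2^{l+2},\infty)$ has trace at most $C4^{-ln}\tau(f^{2n})$, for every integer $l$. This says that $\mu_t(fg)\leq Ct^{-1/2n}\|f\|_{2n}$. Any $x\in\fA\cap L^n$ has the form $|x^*|^{1/2}y|x|^{1/2}$ with $y$ a partial isometry, and therefore
\begin{equation}\label{cw}
\mu_t(gxg)\leq Ct^{-1/n}\|x\|_n .
\end{equation}

Suppose that $a\in W^n$ is norm-smooth, and put $b=\frac1{2\pi i}\sum_j\gamma_j\delta_j(a)$ and $X=EPaP^\perp E$. Then $|D|X+X|D|=EPbP^\perp E$. On the range of $E$ the operator $|D|$ is bounded and invertible, and the scalar identity $\int(x/y)^{is}(2\cosh\pi s)^{-1}ds=\sqrt{xy}/(x+y)$ gives
$$X=\int_\R|D|^{is}\,P\,gbg\,P^\perp\,|D|^{-is}\,\frac{ds}{2\cosh\pi s}.$$
As $n>1$, $\sup_tt^{1/n}\mu_t(x)$ is equivalent to the norm $\sup_tt^{1/n-1}\int_0^t\mu_s(x)ds$, which is unitarily invariant and ultraweakly lower semicontinuous. So \eqref{cw} yields $\mu_t(X)\leq Ct^{-1/n}\|\delta a\|_n$, and we may let $R\to\infty$. Since $[F,a]=2(PaP^\perp-P^\perp aP)$, the first inequality follows for smooth $a$. For general $a$, apply it to $a_\ep$ and use semicontinuity again. The second inequality follows from the first and $\mu_t([F,a])\leq2\|a\|$.
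\end{proof}

Next we evaluate Connes' character \cite{Co} on all of $W^n$. Identities of this kind for more regular symbols appear in \cite{PLB,PS,SS}. We obtain the identity as a boundary term, an idea found in \cite{La}.

\begin{prop}\label{char}
For $a_0,\dots,a_n\in W^n$,
$$\htau\big(F[F,a_0]\cdots[F,a_n]\big)=4^mc_n\,\tau(a_0\,da_1\cdots da_n).$$
\end{prop}

\begin{proof}[\bf Proof]
Let $\cB$ be the $*$-algebra of elements of $\fA\cap L^1$ with compact Arveson spectrum. In (i)--(iii) all $a_j$ lie in $\cB$. They then have finite propagation: by \eqref{planch}, $1_S(D)a_j1_{S'}(D)=0$ when $S$ and $S'$ are more than a fixed distance apart.

(i) {\bf Cut-offs.} Take a radial $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Let $\beta_r(\xi)=(1-\chi(\xi/r))/|\xi|$ and $F_r=\beta_r(D)\,\gamma\cdot D$ for $0<r\leq1$, and let $F_0=F$. Put
$$I_\ep(r)=\htau\big(a_0[F_r,a_1]\cdots[F_r,a_n]\chi(\ep D)\big).$$
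The operator here is of trace class by finite propagation and \eqref{planch}. The product $W=[F,a_1]\cdots[F,a_n]$ anticommutes with $F$, so $F[F,a_0]W=a_0W+Fa_0WF$. The left side of the proposition is therefore $2\lim_{\ep\to0}I_\ep(0)$.

The symbols of $F_r-F$ are supported in a fixed ball. By finite propagation there is an $\ep_0$ such that, for every $r$, the difference $I_\ep(r)-I_\ep(0)$ is independent of $\ep\leq\ep_0$. It tends to $0$ with $r$, since $F_r\to F$ strongly. So it suffices to compute $\lim_\ep I_\ep(r)$ for a fixed $r>0$. Write $\beta=\beta_r$ and $y(\xi)=\beta(\xi)\xi$.

(ii) {\bf Fourier transform.} There is a compactly supported distribution $\Lambda$ in the variables $k_1,\dots,k_n\in\R^n$ such that
$$\tau\big(a_0\alpha_{t_1}(a_1)\cdots\alpha_{t_n}(a_n)\big)=\big\langle\Lambda,e^{2\pi i\sum k_j\cdot t_j}\big\rangle .$$
Put $p_j=k_{j+1}+\dots+k_n$, so that $p_n=0$. For scalar $f_j\in C_c^\infty(\R^n)$, expanding each $f_j(D)$ in the $\lambda_t$ gives
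$$\htau\big(a_0f_0(D)a_1f_1(D)\cdots a_nf_n(D)\big)=N\Big\langle\Lambda,\int\prod_{j=0}^nf_j(\xi+p_j)\,d\xi\Big\rangle .$$
By finite propagation this holds for bounded smooth $f_j$ if $f_n$ alone has compact support. With \eqref{cliff} we get $I_\ep(r)=(2i)^{m-1}\langle\Lambda,\Omega_\ep\rangle$, where
$$\Omega_\ep=\int\chi(\ep\xi)\det\big(y(\xi+p_{j-1})-y(\xi+p_j)\big)_{j=1}^n\,d\xi .$$

(iii) {\bf The boundary term.} Let $|B^n|$ be the volume of the unit ball. We claim that
\begin{equation}\label{geo}
\int\chi(\ep\xi)\det\big(y(\xi+q_1),\dots,y(\xi+q_n)\big)\,d\xi\longrightarrow|B^n|\det(q_1,\dots,q_n),
\end{equation}
locally uniformly together with all derivatives in the $q_j$. The integral equals $\int\chi(\ep\xi-\ep q_1)G(\xi)\,d\xi$, where
$$G(\xi)=\det(\xi,q_2-q_1,\dots,q_n-q_1)\prod_{j=1}^n\beta(\xi+q_j-q_1).$$
This function is odd under reflection in a linear hyperplane containing all the $q_j-q_1$. Hence $\int\chi(\ep\xi)G(\xi)d\xi=0$, and our integral equals
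$$\int\frac{\chi(\xi-\ep q_1)-\chi(\xi)}{\ep}\;\ep^{1-n}G(\xi/\ep)\,d\xi .$$
For bounded $q_j$ and small $\ep$, the integrand is supported in a fixed annulus. There it converges smoothly to $-(q_1\cdot\nabla\chi)(\xi)\,|\xi|^{-n}\det(\xi,q_2-q_1,\dots,q_n-q_1)$. In polar coordinates the limit of the integral is
$$\int_{S^{n-1}}(q_1\cdot\xi)\det(\xi,q_2-q_1,\dots,q_n-q_1)\,d\xi=|B^n|\det(q_1,\dots,q_n).$$
This proves \eqref{geo}. By multilinearity, $\Omega_\ep\to|B^n|\det(k_1,\dots,k_n)$ in the same sense. Consequently
$$2\lim_\ep I_\ep(r)=2(2i)^{m-1}|B^n|(2\pi i)^{-n}\,\tau(a_0\,da_1\cdots da_n).$$
The constant is $4^mc_n$, because $|B^n|=2^n\pi^{m-1}(m-1)!/n!$.

(iv) {\bf Approximation.} Given $a\in W^n$, we find $a^{(l)}\in\cB$ with $\|a^{(l)}\|\leq2\|a\|$ and $\|\delta(a-a^{(l)})\|_n\to0$. Let $x=\delta_j(a)$. The mollification $x_R=\delta_j(a_R)$ has operator norm $O(1/R)$ as $R\to\infty$. If $x=x'+x''$ with $x'\in L^1\cap L^n$, then H\"older's inequality gives
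$$\|x_R\|_n^n\leq\|x'\|_1\|x_R\|^{n-1}+\|x''\|_n\|x\|_n^{n-1}.$$
Thus $\|x_R\|_n\to0$, and it is enough to approximate $b=a-a_R$. Now $b\in L^n$, since $\|\alpha_t(a)-a\|_n\leq|t|\,\|\delta a\|_n$. The elements $\big(b\,1_{(\eta,\infty)}(|b|)\big)_\ep\in\cB$ do the job, if first $\ep$ and then $\eta$ is taken small.

By Proposition \ref{comm}, the left side of the identity is continuous under this approximation in each variable. Suppose first that $a_0\in W^n$ and $a_1,\dots,a_n\in\cB$. Integration by parts gives $\tau(a_0\,da_1\cdots da_n)=-\tau(da_0\,a_1\,da_2\cdots da_n)$, so the right side is also continuous in $a_0$, and the identity holds in this case. Now keep $a_0$ fixed and approximate $a_1,\dots,a_n$, using H\"older's inequality.
\end{proof}

\begin{cor}\label{hankel}
The identity
$$\htau\big((PbP^\perp aP)^m\big)-\htau\big((PaP^\perp bP)^m\big)=-w(b,a)$$
holds, with both operators of trace class, if $n\geq3$ and $a,b\in W^n$. It also holds if $n=1$, $b=a^*$, and $a-1$ is smooth in norm and in $L^1$.
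\end{cor}

\begin{proof}[\bf Proof]
We have $[F,b][F,a]=-4(PbP^\perp aP+P^\perp bPaP^\perp)$. For $n\geq3$, cyclicity shows that the left side is $(-4)^{-m}\htau(F([F,b][F,a])^m)$, and Proposition \ref{char} applies. For $n=1$, \eqref{planch} shows that the left side is $-\int k\,d\nu_{a-1}(k)=\frac{-1}{2\pi i}\tau((a-1)^*\delta(a))$, and $\tau(\delta(a))=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(1)]
Proposition \ref{comm} gives $[F,a]\in\cK$, so Lemma \ref{inv} proves the first assertion. The Calder\'on--H\"ormander formula \cite[Theorem A3]{PhR2} states that
$$\Index(T)=\htau((P-ST)^m)-\htau((P-TS)^m)$$
whenever $S,T\in P\cM P$ and $P-ST,\ P-TS\in L^m(\cM)$. Take $T=T_a$ and $S=T_{a^{-1}}$, and apply Corollary \ref{hankel}.
\end{proof}

The same argument treats even dimensions, where the pairing is with projections. For the next statement only, let $n=2m\geq2$. Choose anticommuting self-adjoint unitaries $\gamma_0,\dots,\gamma_n\in M_{2^m}$ with product $i^m$, and form $F$ from $\gamma_1,\dots,\gamma_n$.

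\begin{cor}
If $e\in W^n$ is a projection, then $eFe$ is Fredholm from the range of $\frac12(1+\gamma_0)e$ to the range of $\frac12(1-\gamma_0)e$, with index $\frac{(-1)^m}{m!(2\pi i)^m}\tau(e\,(de)^n)$.
\end{cor}

\begin{proof}[\bf Proof]
The proof of Proposition \ref{comm} used only $n>1$, and it gives the Fredholm property. The proof of Proposition \ref{char} applies with $\gamma_0$ inserted on the left. Now $F$ commutes with $W$ and anticommutes with $\gamma_0$, and the constant becomes $2(2i)^m|B^n|(2\pi i)^{-n}=2/(m!(2\pi i)^m)$.

Following \cite{ASS}, put $A=e-FeF=F[F,e]$ and $B=1-e-FeF$. These operators anticommute, commute with $\gamma_0$, and satisfy $A^2+B^2=1$. Hence $\htau(\gamma_0A^{2k+1})$ is independent of $k\geq m$. At $k=m$ it equals $(-1)^m\htau(\gamma_0F[F,e]^{n+1})$. Since $FAF=-A$, its limit as $k\to\infty$ is $2\htau(\gamma_01_{\{1\}}(A))$, which is twice the index.
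\end{proof}

\section{FLOWS and INTEGRABLE DERIVATIVES}

\begin{key}
When $n=1$ and $a\in W^1$, the operator $T_{a^{-1}}$ need not be a parametrix for $T_a$. We use an abstract parametrix instead. It acts like $a^{-1}$ at high frequencies in a mean square sense, and this is all that the trace of a commutator detects.
\end{key}

\begin{proof}[\bf Proof of Theorem \ref{main}(2)]
Suppose that $T_a$ is Fredholm. By Lemma \ref{inv}, $a$ is invertible. The polar decomposition of $T_a$ provides $Y\in P\cM P$ and $\htau$-finite projections $E_0,E_1$ with
$$YT_a=P-E_0,\qquad T_aY=P-E_1,\qquad\Index(T_a)=\htau(E_0-E_1).$$
Let $R=(1+i\ep D)^{-1}$, $\chi=RR^*=\frac12(R+R^*)$ and $b=\delta(a)/2\pi i$. Then
$$[R,a]=-i\ep RbR,\qquad[R^*,a]=i\ep R^*bR^* .$$
These identities are clear for the mollifications of $a$, and pass to the limit by \eqref{L1}. In particular both commutators are of trace class.

Put $X=P(a-1)P$, so that $XY-YX=E_0-E_1$. The operator $\chi X=RXR^*+R[R^*,X]$ is of trace class, and hence so are $\chi YX$ and $X\chi Y$. These last two have the same trace, since $\htau(ST)=\htau(TS)$ whenever both products are of trace class \cite{BK}. Thus
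\begin{equation}\label{one}
\htau(\chi(E_0-E_1))=\htau([\chi,a]Y)=\frac{i\ep}2\big(\htau(R^*bR^*Y)-\htau(RbRY)\big).
\end{equation}
The left side tends to the index as $\ep\to0$. We claim that for every $x\in L^1$,
\begin{equation}\label{symb}
\ep\,\htau(RxRY)\to-i\,\tau(xa^{-1}),\qquad\ep\,\htau(R^*xR^*Y)\to i\,\tau(xa^{-1}).
\end{equation}
By \eqref{L1} these functionals are bounded uniformly in $\ep$. So we may assume $x=x_1x_2$ with $x_1,x_2\in\fA\cap L^2$. Let $r(\xi)=1_{[0,\infty)}(\xi)(1+i\xi)^{-1}$ and $r_\ep=r(\ep D)=RP$. Write $\approx$ for equality up to an error $o(\ep^{-1/2})$ in $L^2(\cM)$. For $c\in\fA\cap L^2$, \eqref{planch} gives
$$\ep\|[r_\ep,c]\|_2^2=\int\|r(\cdot+\ep k)-r\|_2^2\,d\nu_c(k)\to0 ,$$
so $r_\ep c\approx cr_\ep$. With $c=a^{-1}x_1$ it follows that
$$T_ar_\ep c=Par_\ep c\approx Px_1r_\ep\approx r_\ep x_1,\qquad\text{whence}\qquad Yr_\ep x_1\approx(P-E_0)r_\ep c\approx r_\ep c .$$
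As $\|x_2r_\ep\|_2=O(\ep^{-1/2})$, we obtain
$$\ep\,\htau(RxRY)=\ep\,\htau(x_2r_\ep Yr_\ep x_1)\longrightarrow\tau(x_2c)\int_0^\infty\frac{d\xi}{(1+i\xi)^2}=-i\,\tau(xa^{-1}).$$
The same argument with $\bar r$ proves the other half of \eqref{symb}. Now \eqref{one} yields $\Index(T_a)=-\tau(ba^{-1})$.

For the last assertion we bound $\|[F,a]\|_2$. By \eqref{planch},
$$\|[F,a]\|_2^2=4\int|k|\,d\nu_{a-1}(k)=\frac2{\pi^2}\int_0^\infty\|\alpha_t(a)-a\|_2^2\,\frac{dt}{t^2}.$$
The integral over $t>1$ is at most $4\|a-1\|_2^2$. For $t\leq1$, split $x=\delta(a)$ as $x'+x''$, with $x'=x1_{[0,1/t]}(|x|)$. This splits $\alpha_t(a)-a=\int_0^t\alpha_s(x)ds$ as $y'+y''$, where
$$\|y'\|_2\leq t\|x'\|_2,\qquad\|y''\|_1\leq t\|x''\|_1,\qquad\|y''\|\leq2\|a\|+1 .$$
Using $\|y''\|_2^2\leq\|y''\|\,\|y''\|_1$ and integrating in $t$, we get
$$\int_0^1\|\alpha_t(a)-a\|_2^2\,\frac{dt}{t^2}\leq2\tau(|x|)+2(2\|a\|+1)\,\tau(|x|\log^+|x|).$$
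Hence $[F,a]\in\cK$, and Lemma \ref{inv} applies.
\end{proof}

\section{SYMBOLS without DERIVATIVES}

In this section $n$ is any odd integer and $u$ is a unitary with $u-1\in L^n$.

\begin{key}
In \cite{BN} the averages $u_\ep$ are eventually invertible. Here they may never be: consider the direct sum of the functions $e^{2\pi ijx}$ on the circle, with weights $2^{-j}$ in the trace. So homotopy invariance of the index is not available. We show instead that the index formula holds for $v_\ep$ up to an error controlled by the trace of the projection where $v_\ep$ fails to be unitary.
\end{key}

Replacing $(\alpha_t,\tau)$ by $(\alpha_{\ep t},\ep^{-n}\tau)$ will be called {\em rescaling}. It replaces $D$ by $\ep D$ and turns $u_\ep$ into the mollification at scale $1$. It leaves $\cM$, $\htau$, $F$ and $w$ unchanged. The first lemma uses Janson's device of dividing by the kernel \cite{J}.

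\begin{lemma}\label{vmo}
If $[F,u]\in\cK$, then $u$ is in VMO.
\end{lemma}

\begin{proof}[\bf Proof]
The operator $F$ is principal value convolution with $c\,\gamma\cdot s/|s|^{n+1}$, where $c\neq0$. Since $n$ is odd, the inverse of this kernel is a polynomial, $L(s)=c^{-1}|s|^{n-1}\gamma\cdot s$. Write $L(s-t)=\sum_ip_i(s)q_i(t)$, with matrix polynomials $p_i$ and scalar monomials $q_i$. For rapidly decreasing $f$, the function $\sum_ip_iF(q_if)$ is then the constant $\int f$. So for $\zeta\in\C^N\otimes\mathcal H$,
$$\sum_ip_i(s)\big([F,u](q_i\varphi\zeta)\big)(s)=(u_1-\alpha_{-s}(u))\zeta .$$
Multiply by $\varphi(s)^{1/2}$ and take $L^2$ norms. The right side gives $\|\zeta\|^2-\|u_1\zeta\|^2$ as its squared norm, and each $\varphi^{1/2}p_i$ is bounded. After a dilation we obtain
$$1-u_\ep^*u_\ep\leq C\,\Psi_\ep\big(|[F,u]|^2\big),\qquad\Psi_\ep(X)=\sum_iV_{i,\ep}^*XV_{i,\ep}\in M_N(\fA),$$
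where $V_{i,\ep}\zeta=\ep^{-n/2}\psi_i(\cdot/\ep)\zeta$ and $\psi_i=q_i\varphi$. The maps $\Psi_\ep$ are positive, and $\Psi_\ep(1)$ is a constant independent of $\ep$. For $X=\int x(t)\lambda_tdt$ in $\cM\cap L^2(\cM)$,
$$\Psi_\ep(X)=\sum_i\ep^{-n}\iint\psi_i(s/\ep)\,\psi_i((s-t)/\ep)\,\alpha_{-s}(x(t))\,ds\,dt .$$
Hence $\|\Psi_\ep(X)\|_2\leq\int\|x(t)\|_2\,\kappa(t/\ep)\,dt$ for a fixed $\kappa\in L^2(\R^n)$. This is $o(\ep^{n/2})$, since $\ep^{-n/2}\kappa(\cdot/\ep)\to0$ weakly in $L^2(\R^n)$.

Given $\eta$, compactness provides a positive $X\in\cM\cap L^2(\cM)$ such that $1-u_\ep^*u_\ep\leq\eta/2+C\Psi_\ep(X)$ for all $\ep$. By Chebyshev's inequality, $1_{(\eta,1]}(1-u_\ep^*u_\ep)$ has trace $o(\ep^n)$. The same applies to $u^*$.
\end{proof}

In the next three lemmas we work with the rescaled data, and all constants are independent of $\ep$. Each derivative of $u_\ep$, and so of $v_\ep$, is then bounded in norm uniformly in $\ep$. For $k\in{\bf Z}^n$ put $E_k=1_{k+[0,1)^n}(D)$ and $\langle k\rangle=1+|k|$. Say that $S\in\cM$, depending on $\ep$, has {\em order $-l$} if for every $M$
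$$\|E_jSE_k\|\leq C_M\langle j-k\rangle^{-M}\langle k\rangle^{-l}.$$
Given $r=r(\ep)\geq0$, say that $S$ is {\em $r$-small of order $-l$} if for every $M$
$$\|E_jSE_k\|_1\leq C_M\,r\,\langle j-k\rangle^{-M}\langle k\rangle^{-l}.$$
Both notions are preserved by adjoints. Orders add under multiplication, and a product with one $r$-small factor is $r$-small. If $S$ is $r$-small of order $-2m=-n-1$, then summing over $j$ and $k$ gives $\|S\|_1\leq Cr$.

\begin{lemma}\label{order}
Let $x\in\fA$ be smooth, with $x$ and each of its derivatives bounded uniformly in $\ep$. Then $x$ has order $0$, and $PxP^\perp$ and $P^\perp xP$ have order $-1$. If the support of $x$ has trace at most $r$, these operators are also $r$-small of the same orders.
\end{lemma}

\begin{proof}[\bf Proof]
Take a Schwartz function $\psi$ whose Fourier transform is $1$ near $[-1,1]^n$. In $E_jxE_k$ we may replace $x$ by $\int\psi(t)e^{-2\pi i(j-k)\cdot t}\alpha_t(x)dt$. Integration by parts then shows that $x$ has order $0$.

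If the support of $x$ has trace at most $r$, the supports of its difference quotients have trace at most $2r$. The same bound holds for their norm limits. By induction, $\|\delta^\beta(x)\|_1\leq2^{|\beta|}r\|\delta^\beta(x)\|$ for each multi-index $\beta$. The same integration by parts, with \eqref{L1}, shows that $x$ is $r$-small of order $0$.

Finally, let $\Gamma_k\in M_N$ be the value of $\gamma\cdot\xi/|\xi|$ at the centre of the $k$th cube. Then $\|(F-\Gamma_k)E_j\|\leq C\langle j-k\rangle/\langle k\rangle$ and $[F,x]=[F-\Gamma_k,x]$. So $[F,x]$ gains one order in both senses, and hence so do the off-diagonal corners of $x$.
\end{proof}

For $v\in\fA$ put $X(v)=Pv^*P^\perp vP$ and $Y(v)=PvP^\perp v^*P$.

\begin{lemma}\label{almost}
Let $g\in C^\infty(\R)$ vanish near $0$ and satisfy $g(1)=1$. Choose $\eta$ so that $xh(x)^2=1$ on $[1-\eta,1]$, and let $r=\rho_\eta(\ep)$. Then
$$\big|\htau(g(X(v_\ep)))-\htau(g(Y(v_\ep)))+w(v_\ep^*,v_\ep)\big|\leq Cr .$$
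\end{lemma}

\begin{proof}[\bf Proof]
Write $v,X,Y$ for $v_\ep,X(v_\ep),Y(v_\ep)$, and put $A=PvP$, $e=1-v^*v$ and $e'=1-vv^*$. The supports of $e$ and $e'$ have rescaled trace at most $r$. We have
$$P-X=A^*A+PeP,\qquad P-Y=AA^*+Pe'P,\qquad ve=e'v .$$
It follows that
$$S:=AX-YA=Pe'PA-APeP=PvP^\perp eP-Pe'P^\perp vP .$$
By Lemma \ref{order}, $X$ and $Y$ have order $-2$, and $S$ is $r$-small of order $-2$.

On a fixed interval containing the spectra of $X$ and $Y$, write $g(x)=x^m+(1-x)f(x)$, where $f(x)=x^mk(x)$ and $k\in C_c^\infty(\R)$. By Corollary \ref{hankel}, $X^m$ and $Y^m$ are of trace class and $\htau(X^m-Y^m)=-w(v^*,v)$. The quantity to be estimated is therefore
$$\htau\big(A^*(Af(X)-f(Y)A)\big)+\htau(ef(X))-\htau(e'f(Y)).$$
The last two terms are $O(r)$, because $eX^m$ and $e'Y^m$ are $r$-small of order $-2m$. Moreover,
$$Af(X)-f(Y)A=\sum_{i=0}^{m-1}Y^iSX^{m-1-i}k(X)+Y^m\big(Ak(X)-k(Y)A\big).$$
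Each $Y^iSX^{m-1-i}$ has trace norm $O(r)$. By \eqref{duh}, the final term has trace norm at most $C\|Y^mS\|_1=O(r)$.
\end{proof}

\begin{lemma}\label{conv}
Let $u$ be in VMO and $s_0>0$. Suppose that the spectral projections of $X(u)$ and $Y(u)$ for $(s_0^2,\infty)$ have finite trace. If $g\in C^\infty(\R)$ vanishes on a neighbourhood of $(-\infty,s_0^2]$, then
$$\htau(g(X(v_\ep)))\to\htau(g(X(u)))\qquad\text{and}\qquad\htau(g(Y(v_\ep)))\to\htau(g(Y(u))).$$
\end{lemma}

\begin{proof}[\bf Proof]
We treat $X$; the argument for $Y$ is the same with adjoints. For $H\in\cM$ and $s>0$ let
$$\Sigma(s,H)=\htau((|H|-s)_+)=\sup\{|\htau(Hy)|-s\|y\|_1:\ y\in\cM\cap L^1(\cM),\ \|y\|\leq1\}.$$
As a function of $H$ this is convex, unitarily invariant and ultraweakly lower semicontinuous. Also $\Sigma(s+s',H+H')\leq\Sigma(s,H)+\Sigma(s',H')$.

Let $H=P^\perp uP$. The operator $P^\perp u_\ep P$ is an average of the conjugates $\lambda_tH\lambda_t^*$, and tends ultraweakly to $H$. Therefore $\Sigma(s,P^\perp u_\ep P)\to\Sigma(s,H)$ for each $s$.

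Given $\eta>0$, write $h-1=h_1+h_2$ on $[0,1]$, where $|h_1|\leq\eta$ and $h_2\in C_c^\infty(\R)$ vanishes near $1$. Lemma \ref{order} applies to $x=u_\ep h_2(u_\ep^*u_\ep)$, with $r=\rho_{\eta'}(\ep)$ for some $\eta'>0$. So $\|P^\perp xP\|_{2m}^{2m}\leq Cr\to0$. Since $\|v_\ep-u_\ep-x\|\leq\eta$, we get $\Sigma(2\eta,P^\perp(v_\ep-u_\ep)P)\to0$.

The function $\Sigma(\cdot,H)$ is finite and continuous on $(s_0,\infty)$, and $\eta$ was arbitrary. Hence $\Sigma(s,P^\perp v_\ep P)\to\Sigma(s,H)$ for $s>s_0$. With $G(s)=g(s^2)$,
$$\htau(g(X(v_\ep)))=\int_{s_0}^\infty G''(s)\,\Sigma(s,P^\perp v_\ep P)\,ds ,$$
and likewise for $u$. Here $G''$ vanishes near $s_0$, while $\Sigma$ decreases in $s$ and vanishes for $s\geq\sup_\ep\|v_\ep\|$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(3)]
We have $X(u)=P-T_u^*T_u$ and $Y(u)=P-T_uT_u^*$. As $T_u$ is Fredholm, Lemma \ref{conv} applies with some $s_0<1$. Choose $g$ as in that lemma with $g(1)=1$. Away from their kernels, $T_u^*T_u$ and $T_uT_u^*$ are conjugate by a partial isometry. Therefore
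$$\Index(T_u)=\htau(g(X(u)))-\htau(g(Y(u))),$$
and the formula follows from Lemmas \ref{almost} and \ref{conv}.

For the last assertion, the set of $x\in\fA$ with $[F,x]\in\cK$ is a unital $C^*$-algebra. It thus contains $|a|$ and $u=a|a|^{-1}$. Since $\fA\cap L^n$ is a $*$-ideal, it contains $|a|-1=(a^*a-1)(|a|+1)^{-1}$ and $u-1=(a-|a|)|a|^{-1}$. Lemmas \ref{inv} and \ref{vmo} supply the other hypotheses. Finally, $T_a-T_uT_{|a|}\in\cK$ and $T_{|a|}$ is invertible.
\end{proof}

\section{EXAMPLES}

The three examples below prove the three parts of Theorem \ref{sharp}.

{\bf 1. A point singularity.} Let $n\geq3$ and $\fA=L^\infty(\R^n/{\bf Z}^n,M_N)$, with the translation action and $\tau=\int\tr$. For $y\in S^n$ let $U(y)=y_0+i\sum_jy_j\gamma_j$, a unitary. Rotations of $S^n$ act on $U$ by left and right multiplication by constant unitaries, so the form $\tr(U^{-1}dU)^n$ is rotation invariant. By \eqref{cliff} at the pole $y_0=1$, it is a nonzero multiple of the volume form.

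Let $\vartheta$ be smooth and nonincreasing, equal to $\pi/4$ near $0$ and to $0$ on $[1/4,\infty)$. For $x\in[-\frac12,\frac12)^n$ put
$$u(x)=U\big(\cos\vartheta(|x|),\ \sin\vartheta(|x|)\,x/|x|\big).$$
Its gradient is $O(1/|x|)$, so $u\in W^p$ for $p<n$. Since ${\rm Re}\,u\geq1/\sqrt2$, the operator $T_u$ is invertible. The form $(u^{-1}du)^n$ vanishes near $0$, where $u$ depends on only $n-1$ variables, and so it is bounded. Its trace integrates to a nonzero multiple of the volume of a spherical cap.

In the remaining examples $n=1$ and the flow is rotation of the circle, with coordinate $\zeta=e^{2\pi ix}$. For $\fA=L^\infty(\T)\bar\otimes\cR$ there is the standard identification
$$\cM=L^\infty[0,1)\,\bar\otimes\,B(L^2(\T))\,\bar\otimes\,\cR,\qquad D=s+\frac1{2\pi i}\frac d{dx}\quad(0\leq s<1),$$
under which $\htau$ is the product trace. Thus $T_a$ is $1$ tensored with the classical Toeplitz operator on the Hardy space.

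{\bf 2. Smoothed jumps.} Let $\Phi$ be as in Theorem \ref{sharp}(2). For large $s$ put
$$r=1-s^{-1/2},\qquad b_s=\tfrac2\pi\,{\rm Im}\log(1-r\zeta),\qquad u_s=\exp(i\arccos b_s).$$
Then $|b_s|\leq r$ and $|b_s'|\leq4/(1-r)$, and the circle splits into two arcs on which $b_s$ is monotone. Hence $|u_s'|\leq s$ and $\int|u_s'|\leq2\pi$. By convexity, $\int\Phi(|u_s'|)\leq2\pi\Phi(s)/s$.

We claim that, for each $\eta>0$ and all large $s$, the Hankel operator $P^\perp b_sP$ has at least $c_\eta\log s$ singular values above $1-\eta$, with $c_\eta>0$. Up to a factor $i$, its matrix is $(r^{j+k+1}\Gamma_{jk})_{j,k\geq0}$, where $\Gamma_{jk}=1/\pi(j+k+1)$ is the normalized Hilbert matrix. For $l\geq1$, let $y_l$ be the sequence $(j+\frac12)^{-1/2}$ restricted to $R^l\leq j<R^{l+1}$. Substitute $j+\frac12=e^t$ and compare sums with integrals of the kernel $(2\pi\cosh\frac{t-t'}2)^{-1}$, which has integral $1$ in $t'$. This gives, uniformly in $l$ and large $R$,
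$$\|y_l\|^2=\log R+O(1),\quad\langle\Gamma y_l,y_l\rangle=\log R+O(1),\quad\sum_{l'\neq l}\langle\Gamma y_l,y_{l'}\rangle=O(1).$$
For a large fixed $R$, the quadratic form of $\Gamma$ is therefore at least $1-\eta/2$ on unit vectors in the span of the $y_l$. Since $r^{j+1/2}=1-O(s^{-1/4})$ for $j\leq s^{1/4}$, the claim follows.

Choose $s_j$ with $\log s_j\geq2^j$ and $\Phi(s_j)\leq2^{-j}s_j\log s_j$. Let $\fA=\bigoplus_jL^\infty(\T)$, with weight $1/\log s_j$ on the $j$th summand, and let $u=\bigoplus u_{s_j}$. The trace is finite, $u\in W^1$, and $\tau(\Phi(|\delta(u)|))<\infty$. By the claim, $\frac12P^\perp(u+u^*)P$ has norm $1$ in $\cM/\cK$. The contraction $P^\perp uP$ must then have norm $1$ there too. So $T_u^*T_u=P-|P^\perp uP|^2$ is not invertible modulo $\cK$.

{\bf 3. Winding without kernel or cokernel.} We begin with matrix loops of bounded length whose Toeplitz kernels are much larger than the size of the matrices.

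\begin{lemma}\label{loops}
There is a constant $C$ such that, for every large integer $l$, there are an absolutely continuous $a_l:\T\to GL_{2l+1}(\C)$ and a function $g_l\in H^\infty(\T,\C^{2l+1})$, continuous and nowhere zero on $\T$, with
$$\|a_l\|_\infty+\|a_l^{-1}\|_\infty+\int\|a_l'\|\leq C,\qquad T_{a_l}(\zeta^jg_l)=0\quad(0\leq j<2l^2).$$
\end{lemma}

\begin{proof}[\bf Proof]
We work on the extended real line, via $\zeta=(z-i)/(z+i)$. Index the standard basis $e_k$ of $\C^{2l+1}$ by $|k|\leq l$. Define a weighted cyclic shift by
$$(S\xi)_k=2^{|k+1|-|k|}\xi_{k+1}\quad(k<l),\qquad(S\xi)_l=\xi_{-l}.$$
It fixes $y=(2^{-|k|})_k$, and $\|S^{\pm1}\|\leq2$. Let $M=l^2$ and let $0<\ep<1/(4l+4)$ be small. For $0<\arg z<2\pi$ define an analytic vector function $f$ by
$$f_k(z)=2^{-|k|}\big(\cosh\ep(\log z+2\pi ik)\big)^{-M/\ep},$$
using principal powers. Both $z^{-M}f(z)$ as $z\to0$ and $z^Mf(z)$ as $z\to\infty$ tend to $2^{M/\ep}y$. Parametrize each half-line by $t=\tanh(\ep\log|x|)\in[-1,1]$, and put
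$$\sigma_k(t)=(\cos2\pi k\ep+it\sin2\pi k\ep)^{-M/\ep}.$$
Then $\sigma_k(\pm1)=e^{\mp2\pi ikM}$, and $\sigma_k\to e^{-2\pi ikMt}$ in $C^1[-1,1]$ as $\ep\to0$.

On $x>0$, the boundary values of $f$ from above and below satisfy $f_-=a_lf_+$, where
$$a_l=S+c\,e_le_0^*,\qquad c=2^{-l}(\sigma_{l+1}-\sigma_{-l}).$$
The function $c$ vanishes at $0$ and $\infty$. For small $\ep$ its total variation is $O(2^{-l}l^3)$, which is less than $1/4$ for large $l$. So $a_l$ obeys the required bounds on $x>0$, and equals $S$ at both ends.

On $x<0$ we have $f_+=f_-$. The vector $\tilde f=f/f_0$ has components $2^{-|k|}\sigma_{k+1/2}/\sigma_{1/2}$. It is smooth in $t$ and equals $y$ at $t=\pm1$. There is a path $S_\theta$ from $S$ to $1$, consisting of matrices which fix $y$, whose length and norms $\|S_\theta^{\pm1}\|$ are bounded by an absolute constant. Indeed, $S$ is triangular relative to $\C y\oplus y^\perp$; shrink its corner to $0$, and then contract the lower block using its polar decomposition. Let $Q=1+(\tilde f-y)e_0^*$, so that $Qy=\tilde f$. On a short $t$-interval at each end, $Q$ is close to $1$ and has small variation. There we put $a_l=QS_\theta Q^{-1}$, with $\theta$ running through the whole path. Between these intervals we put $a_l=1$.

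We now have an absolutely continuous loop with the stated bounds, and $a_lf_+=f_-$ everywhere. Let $g=(z+i)^{2M}z^{-M}f$, and let $g_l=g_+$. It is continuous and nowhere zero on the extended line. For $0\leq j<2M$, the function $\zeta^jg$ is bounded and analytic in each half-plane. It vanishes at $z=-i$, that is, at $\zeta=\infty$. Hence $a_l\zeta^jg_l=\zeta^jg_-$ is orthogonal to $H^2$.
\end{proof}

Let $\cR$ be the hyperfinite ${\rm II}_1$ factor and $\fA=L^\infty(\T)\bar\otimes\cR$. For $l\geq l_0$ choose mutually orthogonal copies $\cR_l,\cR_l'$ of $M_{2l+1}$ in $\cR$, with minimal projections of trace $l^{-3}$. For large $l_0$ this is possible, and leaves a nonzero complementary projection $p$. Put
$$a^{(0)}=\zeta p+\sum_{l\geq l_0}(a_l\oplus a_l^*),$$
with $a_l$ placed in $\cR_l$ and $a_l^*$ in $\cR_l'$. This symbol is invertible, and lies in $W^1$ because $\sum l^{-2}<\infty$. The winding numbers of $a_l$ and $a_l^*$ cancel, so $\wind(a^{(0)})=\tau(p)\neq0$.

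Call a projection {\em basic} if it is the sum of $p$ and the units of finitely many blocks. Call a function {\em admissible} if it is norm-smooth with values in $q\cR q$ for some basic $q$. Below, $f$ ranges over $H^2(\T,L^2(\cR))$.

\begin{lemma}\label{kill}
Let $a-a^{(0)}$ be admissible, let $q$ be basic, and let $\eta>0$. There are admissible functions $b$, arbitrarily small in $C^1$, each with a constant $C_b$, such that
$$\|q\hat f(0)\|\leq C_b\|T_{a+b}f\|+\eta\|f\|\quad\text{for all }f.$$
The same statement holds with $T_{a+b}^*$ in place of $T_{a+b}$.
\end{lemma}

\begin{proof}[\bf Proof]
Enlarge $q$ so that $a-a^{(0)}$ has values in $q\cR q$. Regard $g_l$ as a column in $\cR_l'$, so that $g_l^*g_l=|g_l|^2p_l$ for a minimal projection $p_l$ of $\cR_l'$. Since $\sum2l^2\cdot l^{-3}=\infty$, we can choose finitely many blocks $\cR_l'$ orthogonal to $q$, and partial isometries $v_{lj}\in\cR$ for $0\leq j<2l^2$, such that
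$$v_{lj}v_{lj}^*\leq p_l,\qquad\sum_{l,j}v_{lj}^*v_{lj}=q .$$
For $K>1$ let $b_0=\sum_{l,j}|g_l|^{-2}g_l\,K^j\zeta^jv_{lj}$. By Lemma \ref{loops}, $(\zeta^jg_l)^*a=(a_l\zeta^jg_l)^*$ has only strictly positive frequencies. Hence, for $t>0$,
$$\int_\T(\zeta^jg_l)^*\,T_{a+tb_0}f=t\int_\T(\zeta^jg_l)^*b_0f=t\sum_{i=0}^jK^iv_{li}\hat f(j-i).$$
It follows that $\|v_{lj}\hat f(0)\|\leq t^{-1}\|g_l\|_\infty\|T_{a+tb_0}f\|+\|f\|/(K-1)$. Summing over $l,j$ and taking $K$ large, we get
$$\|q\hat f(0)\|\leq Ct^{-1}\|T_{a+tb_0}f\|+\tfrac\eta2\|f\| ,$$
with $C$ independent of $t$. Choose an admissible $b_1$ with $\|b_1-b_0\|_\infty\leq\eta/2C$. Then $b=tb_1$ works for every $t>0$. For the adjoint, apply the same argument to $a^*$ and the blocks $\cR_l$.
\end{proof}

Take basic projections $q_\nu$ increasing to $1$. Starting from $a^{(0)}$, apply Lemma \ref{kill} repeatedly with $q=q_\nu$ and $\eta=1/\nu$, alternating between the Toeplitz operator and its adjoint. Choose the successive perturbations so small that their sum $b$ converges in $C^1$, that $\|b\|<\|(a^{(0)})^{-1}\|^{-1}$, and that the inequality from step $\nu$ holds for $a=a^{(0)}+b$ with $2/\nu$ in place of $1/\nu$.

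If $T_af=0$, these inequalities give $\hat f(0)=0$. Then $\bar\zeta f$ also belongs to $\ker T_a$, and by induction $f=0$. In the same way $\ker T_a^*=0$. Finally, the symbols $a^{(t)}=a^{(0)}+tb$ are invertible for $0\leq t\leq1$, and
$$2\pi i\,\frac d{dt}\wind(a^{(t)})=\tau\big(\delta((a^{(t)})^{-1}b)\big)=0 .$$
So $\wind(a)=\tau(p)\neq0$, and the proof of Theorem \ref{sharp} is complete.

\end{document}
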